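\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\Aol{{\bar A}}
\DeclareMathOperator{\Gr}{\sf Gr}
\DeclareMathOperator{\QGr}{\sf QGr}
\DeclareMathOperator{\Fdim}{\sf Fdim}
\DeclareMathOperator{\Mod}{\sf Mod}
\DeclareMathOperator{\add}{\sf add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Graded algebras and path algebras]{The graded algebras that have the same quotient category as the path algebra of a quiver}
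\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected graded $k$-algebra, finitely generated in degree one, and $\QGr A$ its category of graded modules modulo torsion. Holdaway and Smith showed that $\QGr A\equiv\QGr kQ$ for a finite quiver $Q$ when $A$ has finitely many relations and all of them are monomials. We remove both hypotheses and find all algebras for which the conclusion holds. After two-sided torsion is factored out, they are the algebras having a Veronese subalgebra in an explicit normal form that we call block monomial. A monomial algebra with an arbitrary set of relations has the property if and only if its subshift is of finite type; otherwise $\QGr A$ does not even have enough projectives. Examples show that two natural strengthenings of the main theorem are false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
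Fix a field $k$. Functors are $k$-linear and quivers are finite. A {\sf graded algebra} is a finitely generated $\NN$-graded $k$-algebra $A$ with $\dim A_0<\infty$. It is {\sf standard} if it is generated by $A_0+A_1$, and {\sf connected} if $A_0=k$. To avoid trivialities we assume $\dim A=\infty$.

We write $\Gr A$ for the category of $\ZZ$-graded right $A$-modules, $\Fdim A$ for the subcategory of {\sf torsion} modules, those that are sums of finite-dimensional submodules, and
$$
\QGr A:=\frac{\Gr A}{\Fdim A}.
$$
The degree shifts $(n)$ are auto-equivalences of $\QGr A$.

Holdaway and Smith \cite{HS} proved that if $A$ is a finitely presented monomial algebra, then $\QGr A\equiv\QGr kQ$ for some quiver $Q$. Holdaway and Sisodia \cite{HSi} allowed the generators to have arbitrary positive degrees. We determine exactly which graded algebras satisfy this conclusion.

\subsection{}
Let $I$ be a finite set, let $U_i$ and $V_i$ ($i\in I$) be finite-dimensional vector spaces, and let $R_{ij}\subset V_i\otimes U_j$ be arbitrary subspaces. We call the quadratic algebra
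\begin{equation}\label{block}
B=\frac{T\big(\bigoplus_{i}U_i\otimes V_i\big)}{\big(\bigoplus_{i,j}U_i\otimes R_{ij}\otimes V_j\big)}
\end{equation}
a {\sf block monomial algebra}. The quadratic monomial algebras are those in which every $U_i$ and $V_i$ has dimension one. Block monomial algebras can be far from monomial: section \ref{sect.domain} gives domains none of whose Veronese subalgebras is monomial.

A connected standard algebra $A$ {\sf admits cuts} if, for some $n\ge1$, the multiplication maps $A_i\otimes A_j\to A_{i+j}$ with $i,j\ge n$ have linear sections $\delta_{ij}$ such that
$$
\delta_{i+r,\,j+s}(awb)=a\,\delta_{ij}(w)\,b\qquad (a\in A_r,\ w\in A_{i+j},\ b\in A_s).
$$
A finitely presented monomial algebra admits cuts: $\delta_{ij}$ cuts a word after its $i^{\rm th}$ letter.

For any graded algebra we define
$$
J:=\{a\in A\mid A_{\ge m}\,a\,A_{\ge m}=0\hbox{ for some }m\}\qquad\hbox{and}\qquad \Aol:=A/J.
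$$
A unital algebra is {\sf matricial} if it is a finite product of matrix algebras over $k$, and {\sf locally matricial} if each finite subset lies in a matricial subalgebra containing $1$.

\subsection{The main result}

\begin{thm}\label{thm.main}
The following conditions on a connected standard algebra $A$ are equivalent:
\begin{enumerate}
\item $\QGr A\equiv\QGr kQ$ for some quiver $Q$;
\item $\QGr A\equiv\Mod S$ for some locally matricial algebra $S$;
\item the Veronese subalgebra $\Aol^{(n)}$ is block monomial for some $n\ge 1$;
\item $\Aol^{(n)}$ is block monomial for all $n\gg0$.
\end{enumerate}
If $k$ is algebraically closed they are also equivalent to
\begin{enumerate}
\item[(5)] $\Aol$ admits cuts.
\end{enumerate}
When {\rm(1)} holds, $\Aol$ is finitely presented, and $Q$ can be chosen so that for each $n\gg0$ there is an equivalence commuting with the shift $(n)$. If $A$ is finitely presented, $\Aol$ may be replaced by $A$ in {\rm(3)--(5)}.
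\end{thm}

The restriction to connected standard algebras costs nothing: section \ref{sect.sharp} replaces any graded algebra by an explicit connected standard one having the same $\QGr$. If $A$ has monomial relations of length $\le\ell+1$, then $A^{(\ell)}$ is quadratic monomial, so the theorem of \cite{HS} is a special case of (3)$\Rightarrow$(1). Since (3) is left-right symmetric, (1) holds for $A$ if and only if it holds for $A^{\rm op}$.

The implication (1)$\Rightarrow$(2) is due to Smith \cite{Sm1}. The rest is proved in sections \ref{sect.block} and \ref{sect.proof}. The Ufnarovskii graph is no longer available, and $Q$ is read off from the indecomposable summands of the truncations $\Aol_{\ge n}$. The shape of (\ref{block}) has a precedent in the Bravyi--Vyalyi decomposition of commuting Hamiltonians \cite{BV}, which Beigi \cite{Be} used to attach a directed graph to a spin chain.

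\subsection{Monomial algebras}
Let $A$ be the path algebra of a quiver, with the arrows placed in arbitrary positive degrees, modulo an arbitrary set of paths of positive length. Let $X_A$ be the set of bi-infinite sequences of arrows all of whose finite blocks are non-zero in $A$. This subshift is {\sf of finite type} if it can be defined by forbidding finitely many blocks.

\begin{thm}\label{thm.mon}
For such an algebra the following are equivalent:
\begin{enumerate}
\item $\QGr A\equiv\QGr kQ$ for some quiver $Q$;
\item there is such an equivalence that commutes with the shift $(1)$;
\item $\QGr A$ has enough projectives;
\item $X_A$ is of finite type.
\end{enumerate}
\end{thm}

\subsection{Sharpness}
Locally matricial algebras are von Neumann regular, so exact sequences of finitely presented objects in $\QGr kQ$ split \cite{Sm1}. One might hope that this property characterizes the algebras in Theorem \ref{thm.main}. One might also hope that the equivalence can be made to commute with $(1)$, as it can for monomial algebras. Neither is true.

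\begin{thm}\label{thm.sharp}
\begin{enumerate}
\item Over every field there is a connected quadratic algebra $A$ such that $\QGr A\equiv\Mod S$ with $S$ von Neumann regular and locally finite-dimensional, but $\QGr A\not\equiv\QGr kQ$ for every $Q$.
\item Over $\QQ$ there is a connected quadratic algebra $A$ satisfying the conditions of Theorem \ref{thm.main} such that no equivalence $\QGr A\equiv\QGr kQ$, for any $Q$, commutes with $(1)$.
\end{enumerate}
\end{thm}

Part (2) uses an invariant with values in the Brauer group of $k$, together with an adaptation of an interpolation argument of Bilich and Dor-On \cite{BD}.

\section{Preliminaries}

\subsection{Notation}
Let $\pi:\Gr A\to\QGr A$ be the quotient functor, $\omega$ its right adjoint, and $\cO:=\pi A$. The largest torsion submodule of $M$ is $\tau M$. Homomorphisms preserve degree. The arrows of $Q$ have degree one, and $pq$ is the path that traverses $p$ before $q$. A functor {\sf commutes} with a shift if it does so up to natural isomorphism. We write $\add M$ for the category of summands of finite direct sums of copies of $M$.

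\subsection{}
We use the following two theorems.

\begin{thm}\cite[Thms. 1.1 and 1.2]{Sm1}\label{thm.Sm}
In $\QGr kQ$ the object $\pi(kQ)$ is a finitely generated projective generator, and its endomorphism algebra is locally matricial.
\end{thm}

\begin{thm}\cite{HS,HSi}\label{thm.HS}
If $A$ is a finitely presented monomial algebra with generators in positive degrees, there is a quiver $Q$ and an equivalence $\QGr A\equiv\QGr kQ$ commuting with $(1)$.
\end{thm}

Over a von Neumann regular ring, finitely presented modules and finitely generated submodules of projective modules are projective \cite[Ch. 1]{G}. If $S$ is locally matricial, so is $eM_r(S)e$ for every idempotent $e\in M_r(S)$.

\subsection{}
A submodule of a finitely generated module $M$ has torsion quotient if and only if it contains some $M_{\ge n}$, and each $M_{\ge n}$ is finitely generated. It follows that the finitely generated objects of $\QGr A$ are the $\pi M$ with $M$ finitely generated, and that for such $M$
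\begin{equation}\label{hom}
\Hom(\pi M,\pi N)=\varinjlim_n\Hom(M_{\ge n},N/\tau N).
\end{equation}

\begin{lemma}\label{lem.fp}
Suppose every $M_{\ge n}$ is finitely presented. Then $\Hom(\pi M,\pi N)=\varinjlim\Hom(M_{\ge n},N)$, and $\pi M$ is a finitely presented object. The hypothesis holds if $A$ is connected and both $A$ and $M$ are finitely presented.
\end{lemma}
\begin{pf}
The module $N/\tau N$ is the direct limit of the $N/F$ with $F$ finite-dimensional, and $N\to N/F$ is bijective in large degrees. This gives the formula, and the formula shows that $\Hom(\pi M,\pi-)$ preserves direct limits. Every direct system in $\QGr A$ lifts to $\Gr A$ by $\omega$, so $\pi M$ is finitely presented.

If $A$ is connected and finitely presented, then ${\rm Tor}_2^A(F,k)$ is finite-dimensional for all finite-dimensional $F$. Taking $F=M/M_{\ge n}$ shows that ${\rm Tor}^A_1(M_{\ge n},k)$ is finite-dimensional, which proves the last statement.
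\end{pf}

Parts (2) and (3) of the next lemma go back to Artin--Zhang \cite{AZ} and Verevkin \cite{V}. We include a proof to show that no chain condition is needed.

\begin{lemma}\label{lem.equiv}
Let $A$ be a graded algebra.
\begin{enumerate}
\item If $H$ is a graded ideal and $A_{\ge m}H\subset\tau A$ for some $m$, then $\QGr A\equiv\QGr A/H$. This applies to $H=\tau A$ and to every finitely generated ideal $H\subset J$.
\item $\QGr A\equiv\QGr(k+A_{\ge1})$.
\item If $A$ is standard, $M\mapsto M^{(n)}:=\bigoplus_iM_{in}$ induces an equivalence $\QGr A\equiv\QGr A^{(n)}$.
\end{enumerate}
The first two equivalences commute with $(1)$, and the third takes $(n)$ to $(1)$.
\end{lemma}
\begin{pf}
Call a map a weak isomorphism if its kernel and cokernel are torsion. Then $\QGr A$ is obtained from $\Gr A$ by inverting the weak isomorphisms.

(1) Put $M'=MA_{\ge m}$. Since $M'H$ is torsion, $M'/\tau M'$ is an $A/H$-module. The natural maps $M\leftarrow M'\to M'/\tau M'$ are weak isomorphisms, so $M\mapsto M'/\tau M'$ induces a quasi-inverse to restriction.

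(2) and (3). Let $G$ be restriction, respectively $M\mapsto M^{(n)}$. It is exact, and $GM$ is torsion if and only if $M$ is. Its left adjoint is $F=-\otimes A$. In (2) the kernel and cokernel of the unit are killed by $A_{\ge1}$, and in (3) the unit is an isomorphism. Since $G$ reflects weak isomorphisms, $F$ preserves them, and by a triangle identity the counit is one. Hence $F$ and $G$ induce quasi-inverse equivalences.
\end{pf}

\subsection{}\label{sect.sharp}
Suppose $A$ is generated in degrees $\le d$. Let $B$ be the quasi-Veronese algebra, whose component $B_r$ is the space of matrices $(A_{rd+j-i})_{0\le i,j<d}$. It is standard, because a generator of $A$ placed in any row lies in $B_0$ or $B_1$. Grouping the components of a module $d$ at a time is an equivalence $\Gr A\equiv\Gr B$ that preserves dimension. So $k+B_{\ge1}$ is a connected standard algebra with the same $\QGr$ as $A$. Holdaway \cite{H} gives a different reduction to degree one.

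\subsection{Truncation}
Let $A$ be standard. For a finitely generated module $M$ generated in degree zero, define
$$
tM:=M_{\ge1}(1).
$$
Then $t$ is an endofunctor of the category of such modules, and $\pi tM=\pi M(1)$. This category has finite-dimensional Hom spaces, so the Krull--Schmidt theorem holds in it.

\begin{lemma}\label{lem.stab}
Let $A$ be connected. Suppose $M$ is torsion-free, or that $A$ and $M$ are finitely presented. If $\pi M(1)\in\add\pi M$, then $\add t^jM$ is independent of $j$ for $j\gg0$.
\end{lemma}
\begin{pf}
The identity of $\pi tM$ factors through some $\pi M^s$. By (\ref{hom}) or Lemma \ref{lem.fp}, the identity of $t^{j+1}M$ factors through $t^jM^s$ for $j\gg0$. So the categories $\add t^jM$ eventually decrease. Each has only finitely many indecomposables up to isomorphism, so they stabilize.
\end{pf}

\section{Block monomial algebras}\label{sect.block}

\subsection{The quiver}
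Let $B$ be as in (\ref{block}) and put $E_{ij}=(V_i\otimes U_j)/R_{ij}$. Then
\begin{equation}\label{Br}
B_r=\bigoplus_{i_1,\ldots,i_r}U_{i_1}\otimes E_{i_1i_2}\otimes\cdots\otimes E_{i_{r-1}i_r}\otimes V_{i_r}\qquad(r\ge1).
\end{equation}
The {\sf quiver of $B$} has vertex set $I$ and $\dim E_{ij}$ arrows from $i$ to $j$.

The next proof uses the bipartite construction familiar from strong shift equivalence; compare \cite{Sm2}.

\begin{prop}\label{prop.block}
If $Q$ is the quiver of $B$, there is an equivalence $\QGr B\equiv\QGr kQ$ commuting with $(1)$.
\end{prop}
\begin{pf}
Form a quiver with vertices $I\sqcup\{*\}$, in which the arrows $*\to i$ are a basis of $U_i$ and the arrows $i\to *$ are a basis of $V_i$. Let $C$ be its path algebra modulo the subspaces $R_{ij}\subset V_iU_j$, and let $e$ be the trivial path at $*$. Then
$$
C^{(2)}=eCe\times(1-e)C(1-e)=B\times kQ.
$$
Let $\mathcal G_0$ consist of the graded $C$-modules $M$ such that $Me$ lives in even degrees and $M(1-e)$ in odd degrees, and let $\mathcal G_1=\mathcal G_0(1)$. Then $\Gr C=\mathcal G_0\times\mathcal G_1$, and $\QGr C$ decomposes accordingly.

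The functor $M\mapsto M^{(2)}$ sends $\mathcal G_0$ to $\Gr B$ and $\mathcal G_1$ to $\Gr kQ$. By Lemma \ref{lem.equiv}(3) it identifies the two factors of $\QGr C$ with $\QGr B$ and $\QGr kQ$. The shift $(1)$ on $\QGr C$ exchanges the factors and commutes with $(2)$.
\end{pf}

\subsection{Cuts}

\begin{prop}\label{prop.cuts}
Let $k$ be algebraically closed. If $A$ admits cuts $\delta_{ij}$, $i,j\ge n$, then $B:=A^{(2n)}$ is block monomial.
\end{prop}
\begin{pf}
Let $R$ be the kernel of $B_1\otimes B_1\to B_2$. The maps $\delta_{2n,j}$ split the right module map $B_1\otimes A_{\ge2n}\to A_{\ge4n}$. Its kernel is therefore generated by its lowest component, which is $R$. So the kernel of $B_1\otimes B_r\to B_{r+1}$ is $RB_{r-1}$ for all $r\ge 1$, and $B=T(B_1)/(R)$.

Let $\Delta$ be the bigraded bimodule with $\Delta_{ij}=A_{i+j}$ for $i,j\ge n$, in which left multiplication raises $i$ and right multiplication raises $j$. The cuts make $\Delta$ a summand of $A_{\ge n}\otimes A_{\ge n}$. Decompose the first tensor factor into indecomposable left modules $N$ and the second into indecomposable right modules $M$. The algebra $\End(N\otimes M)=\End N\otimes\End M$ is local because $k$ is algebraically closed. By Krull--Schmidt,
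$$
\Delta\cong\bigoplus_{i\in I}N_i\otimes M_i
$$
for a finite family of such pairs. With $U_i=(N_i)_n$ and $V_i=(M_i)_n$ we have $B_1=\Delta_{n,n}=\bigoplus U_i\otimes V_i$.

Now $R$ is the kernel of the right action $\Delta_{n,n}\otimes B_1\to\Delta_{n,3n}$, so it is stable under $\prod_i\End U_i$ acting on the leftmost factor of $\bigoplus_{i,j}U_i\otimes V_i\otimes U_j\otimes V_j$. It is also the kernel of the left action $B_1\otimes\Delta_{n,n}\to\Delta_{3n,n}$, so it is stable under $\prod_j\End V_j$ acting on the rightmost factor. A subspace stable under both has the form $\bigoplus U_i\otimes R_{ij}\otimes V_j$.
\end{pf}

\section{The Proof of Theorem \ref{thm.main}}\label{sect.proof}

In this section $A$ is connected and standard.

\subsection{Reduction to finitely presented algebras}

\begin{prop}\label{prop.reduce}
If $\QGr A\equiv\Mod S$ with $S$ von Neumann regular, then $\Aol$ is finitely presented and there is an equivalence $\QGr A\equiv\QGr\Aol$ commuting with $(1)$.
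\end{prop}
\begin{pf}
There is a finitely generated torsion-free module $M$ such that $\pi M$ is a projective generator. Every shift of $\pi M$ is again a finitely generated projective generator, so $\pi M(1)\in\add\pi M$. Replace $M$ by $M_{\ge j}(j)$ with $j\gg0$. By Lemma \ref{lem.stab} we may then assume that $M$ is generated in degree zero and $\add t^jM=\add M$ for all $j\ge0$.

Let $H$ be the annihilator of $M$. An element that kills $M_0$ kills every $(t^jM)_0=M_j$, so lies in $H$. A basis of $M_0$ therefore gives an embedding $A/H\to M^s$.

We claim $H=J$. If $A_{\ge m}aA_{\ge m}=0$, then $M_{\ge m}a$ consists of torsion elements and so is zero. Thus $a$ kills $t^mM$, and hence $M$. So $J\subset H$. Conversely, $\cO$ is a quotient of some $\pi M^r$. By (\ref{hom}), $(A/\tau A)_{\ge m}$ is a quotient of $M^r_{\ge m}$ for some $m$, whence $A_{\ge m}H\subset\tau A$. For $a\in H$ the finite-dimensional space $A_ma$ is then killed by some $A_{\ge m'}$, so $a\in J$. This proves the claim, and Lemma \ref{lem.equiv}(1) gives the equivalence.

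Since $\Aol\subset M^s$, the module $\Aol$ is torsion-free. Moreover $\pi\Aol$ is a finitely generated subobject of a projective object, so it is projective. Hence multiplication
$$
\mu:A_1\otimes\Aol(-1)\longrightarrow\Aol
$$
becomes a split epimorphism in $\QGr A$. By (\ref{hom}) the restriction of $\mu$ to degrees $\ge m$ splits for some $m$, so $\ker\mu$ is a finitely generated right module. Write $\Aol=T(A_1)/K$. Then $\ker\mu=K/A_1K$, so $K_j=A_1K_{j-1}+K_{j-1}A_1$ for $j\gg0$. Thus $K$ is a finitely generated ideal.
\end{pf}

\subsection{The finitely presented case}

\begin{prop}\label{prop.fp}
Suppose $A$ is finitely presented and $\QGr A\equiv\Mod S$ with $S$ locally matricial. Then $A$ admits cuts. Furthermore, there is a square matrix $C$ over $\NN$ such that, for all $n\gg0$, $A^{(n)}$ is block monomial and its quiver has incidence matrix $C^n$.
\end{prop}
\begin{pf}
By Lemma \ref{lem.fp}, $\cO$ is finitely presented, hence projective. So $\cO(1)$ is a projective quotient of $A_1\otimes\cO$ and lies in $\add\cO$. By Lemma \ref{lem.stab}, $\add t^jA$ is independent of $j$ for $j\ge j_0$. Let $M_i$, $i\in I$, represent its indecomposables, and define $C=(c_{ij})$ by
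$$
tM_i\cong\bigoplus_jM_j^{\,c_{ij}}.
$$

Put $N=A\oplus\bigoplus_iM_i$ and $\Gamma=\End N$. Since $\pi N$ is finitely generated and projective, the algebra
$$
\End\pi N=\varinjlim_n\End t^nN
$$
is locally matricial. The image of the finite-dimensional algebra $\Gamma$ thus lies in a matricial subalgebra $\Sigma$. Finitely many equations express the multiplication in $\Sigma$ and the map $\Gamma\to\Sigma$, so for all large $n\ge j_0$ the homomorphism $t^n:\Gamma\to\End t^nN$ factors through $\Sigma$. Fix such an $n$.

The matrix units of $\Sigma$ give a decomposition $t^nN\cong\bigoplus_\lambda Y_\lambda\otimes N_\lambda$, where the $Y_\lambda$ are the simple left $\Sigma$-modules and the $N_\lambda$ are $A$-modules. Each $N_\lambda$ is a direct sum of $M_j$'s. Collecting terms, we get a $\Gamma$-linear isomorphism $t^nN\cong\bigoplus_jH_j\otimes M_j$ for certain left $\Gamma$-modules $H_j$. Put $H_j(X)=\Hom(N,X)\otimes_\Gamma H_j$. Then
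\begin{equation}\label{natural}
t^nX\cong\bigoplus_{j\in I}H_j(X)\otimes M_j,\qquad\hbox{naturally in }X\in\add N.
\end{equation}

Define
$$
U_j=H_j(A),\qquad V_i=(M_i)_0=\Hom(A,M_i),\qquad E_{ij}=H_j(M_i),
$$
and define $\mu_{ij}:V_i\otimes U_j\to E_{ij}$ by $\mu_{ij}(v\otimes u)=H_j(v)(u)$. By Krull--Schmidt, $\dim E_{ij}=(C^n)_{ij}$. By naturality, (\ref{natural}) identifies the action map
\begin{equation}\label{action}
V_i\otimes t^nA\longrightarrow t^nM_i
\end{equation}
with $\bigoplus_j\mu_{ij}\otimes{\rm id}_{M_j}$. The action map is onto, so every $\mu_{ij}$ is onto. Put $R_{ij}=\ker\mu_{ij}$, and let $B$ be the resulting block monomial algebra.

In degree zero (\ref{natural}) gives $A_n=\bigoplus U_i\otimes V_i$. It also gives $A_{2n}=\bigoplus U_i\otimes E_{ij}\otimes V_j$, and by (\ref{action}) the product of $u\otimes v\in U_i\otimes V_i$ and $u'\otimes v'\in U_j\otimes V_j$ is $u\otimes\mu_{ij}(v\otimes u')\otimes v'$. So there is a surjection $B\to A^{(n)}$. For $r\ge0$,
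$$
A_{(r+1)n}\cong\bigoplus_iU_i\otimes(M_i)_{rn}\qquad\hbox{and}\qquad(M_i)_{(r+1)n}\cong\bigoplus_jE_{ij}\otimes(M_j)_{rn}.
$$
Comparison with (\ref{Br}) shows $\dim A_{rn}=\dim B_r$. Hence $A^{(n)}\cong B$.

It remains to construct cuts. Linear sections of the $\mu_{ij}$ give an $A$-linear section $\sigma_i$ of (\ref{action}). For $X\in\add N$, (\ref{natural}) identifies the action map $X_n\otimes t^nA\to t^{2n}X$ with the direct sum of the maps (\ref{action}) tensored with $H_i(X)$. It therefore has the section $\bigoplus_i{\rm id}_{H_i(X)}\otimes\sigma_i$, which is natural in $X$. Taking $X=t^rA$ with $r\ge n$, we obtain right $A$-linear sections of
$$
A_{r+n}\otimes A_{\ge n}\longrightarrow A_{\ge r+2n}.
$$
Left multiplication by an element of $A_1$ is a morphism $t^rA\to t^{r+1}A$, so by naturality it commutes with these sections. Their components are cuts $\delta_{ij}$, $i,j\ge2n$.
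\end{pf}

\subsection{Completion of the proof}
Theorem \ref{thm.Sm} gives (1)$\Rightarrow$(2). If (2) holds, Proposition \ref{prop.reduce} shows that Proposition \ref{prop.fp} applies to $\Aol$, and this gives (4) and (5). The implication (4)$\Rightarrow$(3) is trivial, and (5)$\Rightarrow$(3) is Proposition \ref{prop.cuts}.

Suppose (3) holds. Then $\Aol^{(n)}=A^{(n)}/J^{(n)}$ is finitely presented, so $J^{(n)}$ is a finitely generated ideal of $A^{(n)}$. By Lemma \ref{lem.equiv} and Proposition \ref{prop.block},
$$
\QGr A\equiv\QGr A^{(n)}\equiv\QGr\Aol^{(n)}\equiv\QGr kQ
$$
for some $Q$. This is (1). When $A$ is finitely presented, the same arguments apply with $A$ in place of $\Aol$.

Finally, let $Q$ have the incidence matrix $C$ that Proposition \ref{prop.fp} attaches to $\Aol$. For $n\gg0$ the quiver of $\Aol^{(n)}$ has path algebra $(kQ)^{(n)}$, and the composite
$$
\QGr A\equiv\QGr\Aol\equiv\QGr\Aol^{(n)}\equiv\QGr(kQ)^{(n)}\equiv\QGr kQ
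$$
commutes with $(n)$. \hfill$\square$

\section{Monomial algebras with arbitrary sets of relations}

We now prove Theorem \ref{thm.mon}. By Lemma \ref{lem.equiv}(2) we may assume that $A$ is a free algebra modulo a set of words; this does not change $X_A$. As in \cite{HS}, a word is {\sf legal} if it is non-zero in $A$. The legal words are a basis of $A$. The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) follows from Theorem \ref{thm.Sm}.

\subsection{The proof that (4) implies (2)}
The ideal $J$ is spanned by words. By K\"onig's lemma, a word has arbitrarily long legal extensions on both sides simultaneously if and only if it occurs in $X_A$. So the words occurring in $X_A$ are a basis of $\Aol$.

If $X_A$ is defined by forbidding blocks of length $n$, then a longer word occurs in $X_A$ exactly when all its subwords of length $n$ do \cite[\S2.1]{LM}. Hence $\Aol$ is a finitely presented monomial algebra and $J$ is a finitely generated ideal. Now apply Lemma \ref{lem.equiv}(1) and Theorem \ref{thm.HS}.

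\subsection{The proof that (3) implies (4)}
The algebra $A/\tau A$ is monomial and has the same subshift and the same $\QGr$ as $A$. So we may assume $\tau A=0$, and hence $A\subset\omega\cO$.

Let $p:P\to\cO$ be an epimorphism with $P$ projective. The cokernel of $\omega p$ is torsion, so the image of $\omega p$ contains $A_{\ge m}$ for some $m$. Thus, for each legal word $u$ of length $m$, left multiplication $\cO(-\deg u)\to\cO$ by $u$ factors through $p$.

Let $Y$ be the span of the legal words of length $m+1$. Multiplication $\mu:Y\otimes A\to A$ has finite-dimensional cokernel, so $p$ factors through $\pi\mu$. By (\ref{hom}) there is an $n\ge1$ and, for every $u$ as above, a right $A$-linear map
$$
s_u:A_{\ge n}\to Y\otimes A\qquad\hbox{such that}\qquad\mu s_u(w)=uw.
$$

\begin{lemma}\label{lem.glue}
Let $x$ be a letter and $w=xv$ a word of length $n$ that occurs in $X_A$. If $z$ is a word such that $vz$ is legal, then $wz$ is legal.
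\end{lemma}
\begin{pf}
Choose $u$ of length $m$ such that $uw$ is legal. The only basis tensor that $\mu$ sends to $uw$ is $ux\otimes v$, so this tensor has coefficient $1$ in $s_u(w)$. Therefore $ux\otimes vz$ has coefficient $1$ in $s_u(w)z=s_u(wz)$. In particular, $wz\ne0$.
\end{pf}

Let $(x_i)_{i\in\ZZ}$ be a sequence whose blocks of length $n$ all occur in $X_A$. By Lemma \ref{lem.glue} and descending induction on $i$, every block $x_i\ldots x_j$ of length $\ge n$ is legal. So the sequence belongs to $X_A$, and $X_A$ is of finite type. \hfill$\square$

\section{Examples}

\subsection{}\label{sect.domain}
Let $d\ge2$ and let $A$ be generated by the entries of a $d\times d$ matrix $(x_{ij})$ whose square is zero; the relations are $\sum_lx_{il}x_{lj}=0$. This algebra is block monomial, with $|I|=1$, $U=V=k^d$, and $R$ spanned by a tensor of rank $d$. Hence
$$
\QGr A\equiv\QGr k\langle y_1,\ldots,y_{d^2-1}\rangle.
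$$
Since $R$ contains no non-zero decomposable tensor, (\ref{Br}) shows that $A$ is a domain. A monomial domain is free, and $\dim A_{2n}<(\dim A_n)^2$, so no $A^{(n)}$ is monomial.

\subsection{}
The subshift of $k\langle x,y\rangle/(xy^ix\mid i\ge0)$ consists of the sequences with at most one $x$. It is not of finite type, so $\QGr$ of this algebra is not the module category of any ring.

On the other hand, $k\langle x,y,z\rangle/(xz,\,yz,\,z^2,\,zy^{i^2}x\mid i\ge1)$ is not finitely presented, but it has the same subshift and the same $\QGr$ as $k\langle x,y\rangle$. Thus $\Aol$ cannot in general be replaced by $A$ in Theorem \ref{thm.main}.

\subsection{Tensor algebras}\label{sect.tensor}
Let $\Lambda$ be a finite-dimensional algebra and $W$ a finite-dimensional $\Lambda$-bimodule that is a projective generator on the right. Put $B=T_\Lambda W$. Then $A=k+B_{\ge1}$ is a connected quadratic algebra, and $\QGr A\equiv\QGr B$ by an equivalence commuting with $(1)$.

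For $n\ge 0$ the module $t^nB=W^{\otimes n}\otimes_\Lambda B$ is projective and $\add t^nB=\add B$. By Lemma \ref{lem.fp}, $\pi B$ is a finitely presented projective object. It is a generator because all its shifts lie in $\add\pi B$. Therefore
$$
\QGr A\equiv\Mod S,\qquad S=\End\pi B=\varinjlim\End_\Lambda(W^{\otimes n}).
$$
Both examples in Theorem \ref{thm.sharp} have this form.

\subsection{The proof of Theorem \ref{thm.sharp}(1)}
Let $\Lambda=k[x,y]/(x^3,xy,y^2)$. The matrices
$$
X=\begin{pmatrix}0&0&x&0\\1&0&0&0\\0&0&0&0\\0&0&1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&0&0\\y&0&1&0\\0&0&0&0\\0&0&0&0\end{pmatrix}
$$
satisfy $X^3=XY=YX=Y^2=0$, so they define a homomorphism $\psi:\Lambda\to M_4(\Lambda)$ with $\psi(x)=X$ and $\psi(y)=Y$. Let $W=\Lambda^4$, with $\Lambda$ acting on the left through $\psi$. Then $S=\varinjlim M_{4^n}(\Lambda)$, where the transition maps apply $\psi$ to each entry. In particular, $S$ is locally finite-dimensional.

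Regularity and local semisimplicity for such algebras were studied by Farkas and Snider \cite{FS}. What matters here is that $S$ comes from a finitely presented graded algebra.

\begin{lemma}
$S$ is von Neumann regular.
\end{lemma}
\begin{pf}
Say that a matrix over $\Lambda$ has {\sf defect} $\le r$ if invertible row and column operations transform it into the direct sum of an identity matrix and a matrix over $\rad\Lambda$ with at most $r$ non-zero rows. A matrix of defect $0$ is a regular element. Because $\Lambda$ is local, a matrix with at most $s$ non-zero rows and rank $\rho$ modulo $\rad\Lambda$ has defect $\le s-\rho$.

The map $\psi$ respects direct sums and invertible operations. So it suffices to show that if $f=ax+by+cx^2$, where $a,b,c$ are scalar matrices with $r\ge1$ rows, then $\psi(f)$ or $\psi^2(f)$ has defect $\le r-1$.

After reordering rows and columns and dropping zero blocks,
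$$
\psi(f)=\begin{pmatrix}0&ax\\a+by&b+cx\\0&a\end{pmatrix}.
$$
The last block row clears the first, and can itself be reduced to $\rank a$ non-zero rows. This leaves at most $r+\rank a$ non-zero rows. The rank modulo $\rad\Lambda$ is that of $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$, which exceeds $\rank a$ unless $a=b=0$. So $\psi(f)$ has defect $\le r-1$ unless $a=b=0$. If $a=b=0$, then $\psi(f)$ reduces to $cx$, which is either zero or covered by the first case.
\end{pf}

\begin{lemma}
$S$ is not locally matricial.
\end{lemma}
\begin{pf}
For a left $\Lambda$-module $M$ put $GM=W\otimes_\Lambda M=M^4$, and define $\iota:M\to GM$ by $\iota(m)=(0,m,0,0)$. For $z=(m_1,m_2,m_3,m_4)$ we have
$$
Xz=(xm_3,m_1,0,m_3),\qquad X^2z=\iota(xm_3),\qquad Yz=\iota(ym_1+m_3).
$$
Hence $\iota(M)=Y(GM)\subset X(GM)$, and
$$
Yz=\iota(m)\ \Longrightarrow\ X^2z=\iota(xm),\qquad\quad Xz=\iota(m)\ \Longrightarrow\ Yz=\iota(ym).
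$$
A homomorphism $\phi:GM\to GN$ commutes with $X$ and $Y$. It therefore determines a linear map $\phi':M\to N$ with $\phi\iota=\iota\phi'$, and the two implications show that $\phi'$ is $\Lambda$-linear. The operation $\phi\mapsto\phi'$ respects composition, and $(Gh)'=h$. So if $Gh$ is a split epimorphism, $h$ is too.

If $S$ were locally matricial, some $\psi^n:\Lambda\to M_{4^n}(\Lambda)$ would factor through a semisimple algebra. The surjection $G^n\Lambda\to G^nk$ is $M_{4^n}(\Lambda)$-linear, so it would split over that semisimple algebra, and hence over $\Lambda$. Then $\Lambda\to k$ would split, which it does not.
\end{pf}

If $\QGr A\equiv\QGr kQ$, then by Theorem \ref{thm.Sm} the algebra $S$ is a corner of a matrix algebra over a locally matricial algebra, so is locally matricial. This proves Theorem \ref{thm.sharp}(1). \hfill$\square$

\subsection{A trace with values in the Brauer group}
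Let $k=\QQ$ and let $\Gamma$ be a finite-dimensional $k$-algebra. The absolute Galois group permutes the isomorphism classes $p$ of indecomposable projective $\Gamma\otimes\bar k$-modules. Let $k_p$ be the fixed field of the stabilizer of $p$. Then $p$ determines a central simple factor $\Gamma_p$ of $(\Gamma/\rad\Gamma)\otimes k_p$, with class $\alpha_p\in\Br k_p$.

If $W$ is a finite-dimensional $\Gamma$-$\Gamma'$-bimodule that is projective on the right, let $w_{pq}$ be the multiplicity of $q$ in $p\otimes_\Gamma W$. These matrices multiply under tensor product. When $\Gamma'=\Gamma$ define
$$
\beta(W):=\sum_pw_{pp}\,\cores_{k_p/k}(\alpha_p)\ \in\ \Br k,
$$
where $p$ runs over representatives of the Galois orbits and $\cores$ is corestriction.

\begin{lemma}\label{lem.trace}
Let $W$ be a $\Gamma$-$\Gamma'$-bimodule and $W'$ a $\Gamma'$-$\Gamma$-bimodule, both finite-dimensional and projective on the right. Then $\beta(W\otimes_{\Gamma'}W')=\beta(W'\otimes_\Gamma W)$.
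\end{lemma}
\begin{pf}
Fix $p$ and $q$ and extend scalars to $F=k_pk_q$. By Wedderburn's principal theorem, $\Gamma_p$ lifts to a subalgebra of $\Gamma$ with identity $e$. The $\Gamma_p$-$\Gamma'_q$-bimodule $eW\otimes_{\Gamma'}\Gamma'_q$ has $F$-dimension $w_{pq}\deg\Gamma_p\deg\Gamma'_q$. So the index of $\alpha_p-\alpha_q$ over $F$ divides $w_{pq}$, and $w_{pq}(\alpha_p-\alpha_q)=0$ in $\Br F$.

The orbit of $q$ under the stabilizer of $p$ has $[F:k_p]$ elements, and restriction to $F$ followed by corestriction to $k_p$ is multiplication by that number. Hence
$$
\beta(W\otimes W')-\beta(W'\otimes W)=\sum_{(p,q)}\cores_{k_pk_q/k}\big(w_{pq}w'_{qp}(\alpha_p-\alpha_q)\big)=0,
$$
where the sum is over representatives of the orbits of pairs.
\end{pf}

Let $T$ be an object of an additive $k$-category with split idempotents and finite-dimensional Hom spaces. Then $\add T$ is equivalent to the category of finitely generated projective $\End T$-modules, and functors between such categories are given by bimodules as above. So $\beta$ is defined for endofunctors of $\add T$. By Lemma \ref{lem.trace}, $\beta(\lambda\rho)=\beta(\rho\lambda)$ for functors $\lambda,\rho$ in opposite directions. In particular, $\beta$ is invariant under equivalences.

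\subsection{The proof of Theorem \ref{thm.sharp}(2)}
Let $D$ be a central division algebra of degree $4$ over $k=\QQ$. Its class in $\Br\QQ$ has order $4$. In section \ref{sect.tensor} take
$$
\Lambda=k\times D,\qquad W=\begin{pmatrix}k^8&D\\D&D^2\end{pmatrix},
$$
where exponents denote direct sums. Then $\beta(W)=2[D]\ne0$.

Let $U=\binom{k^8}{D}$, a left $\Lambda$-module, and $Z=(k^8\ \ D)$, a right $\Lambda$-module. Since $D\otimes_kD\cong D^{16}$ as bimodules, $W^{\otimes2}\cong W^{10}$ and $U\otimes_kZ\cong W^8$. Hence $W^{\otimes4}\cong U\otimes_kV$ with $V=Z^{125}$. So $A^{(4)}$ is block monomial, with $|I|=1$ and $R=\ker(V\otimes_kU\to V\otimes_\Lambda U)$, and $A$ satisfies the conditions of Theorem \ref{thm.main}.

Suppose $\Phi:\QGr B\to\QGr kQ$ is an equivalence commuting with $(1)$. By Lemma \ref{lem.equiv}(1) we may assume that $Q$ has no sinks. Then $B$ and $kQ$ are both torsion-free, so $\pi$ is faithful on $\add B$ and on $\add kQ$. Both categories are stable under $t$, and $\beta(t|_{\add B})=\beta(W)$.

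Following the idea of \cite{BD}, we interpolate between the two. For $j\in\ZZ$ let $\cC_j$ be the category of triples
$$
(M,N,\theta),\qquad M\in\add B,\quad N\in\add kQ,\quad\theta:\Phi\pi M\xrightarrow{\ \sim\ }\pi N(-j),
$$
whose morphisms are the pairs of maps compatible with $\theta$. It has split idempotents and finite-dimensional Hom spaces, and the two forgetful functors are faithful. Define $\lambda:\cC_j\to\cC_{j-1}$ and $\rho:\cC_j\to\cC_{j+1}$ by
$$
\lambda(M,N,\theta)=(tM,N,\theta(1)),\qquad\rho(M,N,\theta)=(M,tN,\theta).
$$
Then $\lambda\rho\cong\rho\lambda$. We denote this functor by $t$, since the forgetful functors take it to $t$.

Let $T=(M,N,\theta)$. The algebras $\End M$ and $\End N$ are finite-dimensional, so (\ref{hom}) gives
\begin{equation}\label{full}
\End\rho^rT\cong\End M\qquad\hbox{and}\qquad\End\lambda^rT\cong\End N\qquad\hbox{for }r\gg0,
\end{equation}
by the forgetful functors.

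By Theorem \ref{thm.Sm}, $\Phi\pi B$ is a summand of some $\pi(kQ)^s$. The corresponding idempotent comes from a truncation of $(kQ)^s$, so there is a triple $T=(B,N,\theta)$. Apply (\ref{full}) to $T\oplus tT$ and replace $T$ by $\rho^rT$. The first forgetful functor is then fully faithful on $\add(T\oplus tT)$. Since $tB\in\add B$, it follows that $tT\in\add T$ and $\beta(t|_{\add T})=\beta(W)$.

Put $T_r=\lambda^rT$. Then $\rho T_{r+1}\cong tT_r\in\add T_r$, so $\lambda$ and $\rho$ restrict to functors between $\add T_r$ and $\add T_{r+1}$, and both composites are $t$. By Lemma \ref{lem.trace}, $\beta(t|_{\add T_r})$ is independent of $r$. For $r\gg0$, (\ref{full}) shows that $\End T_r$ is the endomorphism algebra of an object of $\add kQ$. Such an algebra is matricial, so all its classes $\alpha_p$ vanish. Thus $2[D]=0$, a contradiction. \hfill$\square$

\section{A Remark}

The hypothesis on $k$ in part (5) of Theorem \ref{thm.main} is needed. The $\mathbb R$-algebra $A=\mathbb R+z\,\mathbb C[z]$ admits cuts, given by the separability idempotent of $\mathbb C$. However, $\QGr A\equiv\Mod\mathbb C$, and $\mathbb C$ is not a locally matricial $\mathbb R$-algebra.

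The invariant $\beta$ gives no information over an algebraically closed field. We do not know whether, over such a field, every algebra satisfying the conditions of Theorem \ref{thm.main} has an equivalence $\QGr A\equiv\QGr kQ$ that commutes with $(1)$. By Theorem \ref{thm.mon} and Proposition \ref{prop.block}, this is so over every field when $A$ is monomial or block monomial.

\end{document}
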